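\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=28mm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Gdim}{Gdim}
\newcommand{\Ndomdim}{\nu\mbox{-}\domdim}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\otL}{\otimes^{\mathbf{L}}}
\newcommand{\Db}[1]{\mathscr{D}^{\rm b}(#1)}
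\newcommand{\Dm}[1]{\mathscr{D}^{-}(#1)}
\newcommand{\Kb}[1]{\mathscr{K}^{\rm b}(#1)}
\newcommand{\stp}[1]{#1\mbox{\sf -stp}}
\newcommand{\proj}[1]{#1\mbox{\sf -proj}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Nakayama functor, restriction and invariance]{Powers of the Nakayama functor, restriction of derived equivalences and invariance of homological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Hu and Koenig proved that a derived equivalence restricts to the associated self-injective algebras when both algebras have positive $\nu$-dominant dimension. We show that one of the two algebras may be arbitrary. It follows that almost self-injective algebras are closed under derived equivalence, and that an asymptotic form of $\nu$-dominant dimension is a derived invariant of all finite dimensional algebras.

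Derived equivalent algebras with anti-automorphisms fixing simples are shown to have the same global, Gorenstein and dominant dimension, with no assumption of splitness or positivity. Moreover, if one of them satisfies Auslander's $n$-Gorenstein condition, then so does the other, and the equivalence restricts to a chain of $n$ centraliser subalgebras. In particular, Auslander regularity is a derived invariant among cellular algebras. Examples show that the remaining hypotheses cannot be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A derived equivalence need not respect any idempotent, and it can change global and dominant dimension. In \cite{FHK}, Fang, Hu and Koenig found classes of algebras within which this does not happen. Their results involve the category $\stp{A}$ of projective $A$-modules that stay projective under all powers of the Nakayama functor $\nu$, and the corresponding self-injective centraliser subalgebra $H_A$. For derived equivalent algebras $A$ and $B$ they prove three theorems. If \emph{both} have $\nu$-dominant dimension at least one, then $H_A$ and $H_B$ are derived equivalent. If \emph{both} are almost self-injective, then their global and dominant dimensions agree. If both are split and have anti-automorphisms fixing simples, then their global dimensions agree, and so do their dominant dimensions provided that \emph{both} are positive.

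Usually $A$ is known, while $B$ is given only as the endomorphism ring of a tilting complex. Since positive $\nu$-dominant dimension can be lost on passing from $A$ to $B$, two questions arise.

\medskip
{\em {\rm (A)} Which of the assumptions on $B$ are needed?

{\rm (B)} Do restriction and invariance extend beyond the projective terms in the injective resolution of the regular module?}

\medskip
For the first two theorems, the answer to (A) is that none is needed.

\medskip
{\bf One-sided Restriction Theorem (Theorem \ref{thm:restriction}):}
{\em Let $A$ have $\nu$-dominant dimension at least one and let $B$ be any algebra. Every derived equivalence $\Db{A}\to\Db{B}$ restricts to an equivalence $\Kb{\stp{A}}\to\Kb{\stp{B}}$. In particular, $H_A$ and $H_B$ are derived equivalent.}

\medskip
The proof uses only the positivity of a number $\delta(A)\geq\Ndomdim(A)$, the \emph{asymptotic $\nu$-dominant dimension}. This number turns out to be a derived invariant of all algebras (Theorem \ref{thm:delta}). So the restriction theorem holds on a class that is closed under derived equivalence. Some hypothesis has to remain: restriction can fail when both algebras have anti-automorphisms fixing simples, and also when both have positive classical dominant dimension (Examples \ref{ex:zigzag} and \ref{ex:qf3}).

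\medskip
{\bf Closure Theorem (Theorem \ref{thm:closure}):}
{\em An algebra derived equivalent to an almost self-injective algebra $A$ is almost self-injective, and it has the same global, Gorenstein and dominant dimension as $A$.}

\medskip
In the third theorem, both splitness and positivity can be removed.

\medskip
{\bf Invariance Theorem (Corollary \ref{cor:invariance}):}
{\em Derived equivalent algebras with anti-automorphisms fixing simples have the same global, Gorenstein and dominant dimension.}

\medskip
In fact, such an algebra is extremal in its whole derived equivalence class (Theorem \ref{thm:extremal}). For instance, no algebra derived equivalent to a cellular algebra has larger dominant dimension than the cellular one.

To answer (B), let $0\to A\to I^0_A\to I^1_A\to\cdots$ be a minimal injective resolution. Following Auslander, $A$ is called \emph{$n$-Gorenstein} if $\pd I_A^i\leq i$ for all $i<n$. For $n=1$ this says that the dominant dimension is positive. For larger $n$ it is much weaker than having dominant dimension at least $n$.

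\medskip
{\bf Higher Restriction Theorem (Theorem \ref{thm:higher}):}
{\em Let $A$ and $B$ be derived equivalent algebras with anti-automorphisms fixing simples. If $A$ is $n$-Gorenstein, then so is $B$. In this case, for $1\leq j\leq n$, the equivalence restricts to a derived equivalence between $\End_A(I^0_A\oplus\dots\oplus I_A^{j-1})$ and $\End_B(I^0_B\oplus\dots\oplus I_B^{j-1})$.}

\medskip
Without Auslander's condition, restriction fails already for $j=1$ (Example \ref{ex:auslander}).

Besides \cite{FHK}, several earlier results and ideas should be credited. Self-injective algebras are closed under derived equivalence by Al-Nofayee and Rickard \cite{AR} over algebraically closed fields, and by Rickard and Rouquier over all fields; see Xi and Zhang \cite{XZ}. This is a special case of the Closure Theorem, and the geometric argument in Lemma \ref{lem:rigid} is a variant, for unbounded complexes, of the rigidity argument in \cite{AR}. Hu and Xi \cite{HX} showed that a general derived equivalence can change the representation type of $H_A$. Chen and Xi \cite{CX} estimated dominant dimension along tilting modules over Morita algebras. The definition of $\delta(A)$ is modelled on the lower Serre dimension of Elagin and Lunts \cite{EL}. The concavity in Lemma \ref{lem:concave} imitates the classical use of the Cauchy--Schwarz inequality for self-adjoint operators. Its non-vanishing step is the one in \cite[Lemma 5.9(6)]{FHK}, with one-sided modules in place of bimodules.

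\section{Homological invariants and powers of the Nakayama functor}

This section fixes notation, expresses $\nu$-dominant dimension through the derived Nakayama functor, and then introduces its asymptotic version.

\subsection{Conventions}
Algebras are finite dimensional over an arbitrary field $k$. Modules are finitely generated, and they are left modules unless we say otherwise. Functors, automorphisms and anti-automorphisms are $k$-linear. Subcategories are full and closed under isomorphism. We write $\Dm{A}$ for the derived category of right bounded complexes of $A$-modules. Each of its objects is represented by a complex of projectives that is \emph{radical}, that is, has radical differentials, and this complex is unique up to isomorphism. Put $\DD=\Hom_k(-,k)$ and
\[
\nu=\nu_A=\DD(A)\otL_A-:\ \Dm{A}\longrightarrow\Dm{A}.
\]
A simple module $S$ has projective cover $P(S)$ and injective envelope $I(S)=\nu P(S)$.

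A projective module $P$ is \emph{strongly projective-injective} if $\nu^iP$ is projective for all $i\geq0$. These modules form the category $\stp{A}$. If $Ae$ is a basic additive generator of $\stp{A}$, then $\nu(Ae)\cong Ae$, and the \emph{associated self-injective algebra} $H_A=eAe$ is basic and self-injective. We allow it to be zero.

The dominant dimension $\domdim(A)$ is the infimum of all $i$ with $I^i_A$ not projective, and $\Ndomdim(A)$ is the infimum of all $i$ with $I_A^i\notin\stp{A}$. If $\Ndomdim(A)\geq1$, then all projective-injective modules lie in $\stp{A}$ and the two numbers agree \cite[Lemma 2.6]{FHK}.

The \emph{Gorenstein dimension} $\Gdim(A)$ is the larger of the projective dimensions of $\DD(A)$ as a left and as a right module. If it is finite, these two dimensions are equal. If $\gldim(A)$ is finite, it equals $\Gdim(A)$. It is well known that finiteness of $\gldim$ and finiteness of $\Gdim$ are derived invariants.

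\subsection{Asymptotic $\nu$-dominant dimension}
For a right bounded complex $X$ put
\[
v(X)=\inf\{i\mid H^{-i}(X)\neq0\}\in\mathbb Z\cup\{\infty\}.
\]
Then $v(X[1])=v(X)+1$, and $v(Y)\geq\min\{v(X),v(Z)\}$ for every triangle $X\to Y\to Z\to X[1]$. Moreover $v(Z\otL_AX)\geq v(Z)+v(X)$, so that $v(\nu X)\geq v(X)$. Since $\DD(\nu X)\cong\RHom_A(X,A)$, every module $M$ satisfies
\[
v(\nu M)=\grade M:=\inf\{i\mid\Ext^i_A(M,A)\neq0\}.
\]
The grade of a simple module $S$ is the infimum of all $i$ such that $I(S)$ is a summand of $I^i_A$.

For a set $\Sigma$ of isomorphism classes of simple modules, let $\sN(\Sigma)\subseteq\Dm{A}$ consist of the complexes whose cohomology has all its composition factors in $\Sigma$.

\begin{Lem}\label{lem:devissage}
Let $G:\sN(\Sigma)\to\Dm{A}$ be a triangle functor such that $v(GX)\geq v(X)-c$ for some constant $c$ and all $X$. Let $a$ be an integer with $v(GS)\geq a$ for all $S\in\Sigma$. Then, for $X\in\sN(\Sigma)$:

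$(1)$ $v(GX)\geq v(X)+a$.

$(2)$ If $v(X)=0$ and $S$ is a simple quotient of $H^0(X)$, then $H^{-a}(GX)\to H^{-a}(GS)$ is surjective.
\end{Lem}

\begin{proof}
For bounded $X$, (1) follows by induction on the total length of the cohomology. In general, use the truncation triangle $\tau_{<-m}X\to X\to\tau_{\geq-m}X\to$ and the bound $v(G\tau_{<-m}X)>m-c$, for large $m$. For (2), complete $X\to S$ to a triangle $K\to X\to S\to K[1]$. Then $K\in\sN(\Sigma)$ and $v(K)\geq0$. Hence $H^{1-a}(GK)=0$ by (1).
\end{proof}

Let $\Sigma_A$ be the set of simple modules $S$ with $P(S)\notin\stp{A}$, or equivalently with $I(S)\notin\stp{A}$. Let $L_A$ be their direct sum, and put
\[
d_n(A)=v(\nu^nL_A)\qquad(n\geq1).
\]
By the description of grades above, $d_1(A)=\Ndomdim(A)$. Lemma \ref{lem:devissage} gives
\begin{equation}\label{eq:dn}
d_n(A)=\inf\{v(\nu^nX)-v(X)\mid 0\neq X\in\sN(\Sigma_A)\}.
\end{equation}
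With $Ae$ as above, $\sN(\Sigma_A)$ consists of the $X$ with $eX$ acyclic. As $e\DD(A)=\DD(Ae)\cong eA$, this category is preserved by $\nu$. Therefore $d_{m+n}(A)\geq d_m(A)+d_n(A)$, and Fekete's lemma justifies the following definition.

\begin{Def}
The \emph{asymptotic $\nu$-dominant dimension} of $A$ is
\[
\delta(A)=\lim_{n\to\infty}\frac{d_n(A)}{n}=\sup_{n\geq1}\frac{d_n(A)}{n}\in[0,\infty].
\]
\end{Def}

Thus $\delta(A)\geq\Ndomdim(A)$. If $\delta(A)>0$, then $v(\nu^nX)\to\infty$ for every $X\in\sN(\Sigma_A)$.

\section{Derived equivalences and canonical triangles}

We first recall standard equivalences and the triangles attached to an idempotent. Then we prove a criterion for a decomposition of a derived category to come from an idempotent. Both restriction theorems rest on this criterion.

\subsection{Standard equivalences}
By Rickard \cite{R89,R91}, every derived equivalence $\Db{A}\to\Db{B}$ agrees on objects with a standard equivalence $F=\Delta\otL_A-$, where $\Delta$ is a two-sided tilting complex. Such an $F$ is also an equivalence $\Dm{A}\to\Dm{B}$, it takes $\Kb{\proj{A}}$ onto $\Kb{\proj{B}}$, and $F\circ\nu_A\cong\nu_B\circ F$. Whether an equivalence restricts to given subcategories depends only on its effect on objects. So from now on all derived equivalences are taken to be standard.

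After a shift, the radical complex $F(A)$ lies in degrees $-\ell,\dots,0$ for some $\ell\geq 0$. Then
\begin{equation}\label{eq:ell}
v(X)\leq v(FX)\leq v(X)+\ell\qquad\text{for all }X\in\Dm{A}.
\end{equation}
The first inequality holds because $v(\Delta)\geq0$. The second holds because $H^i(X)\cong\Hom(FA,FX[i])$ vanishes for $i>\ell-v(FX)$. In particular, for $X\neq0$ the numbers $v(\nu^nX)-v(X)$ and $v(\nu^nFX)-v(FX)$ are both infinite or differ by at most $\ell$.

\subsection{Canonical triangles}
A \emph{decomposition} of a triangulated category is a pair $(\sU,\sV)$ of triangulated subcategories such that $\Hom(\sU,\sV)=0$ and each object $X$ lies in a triangle
\[
\Gamma X\longrightarrow X\longrightarrow QX\longrightarrow\Gamma X[1],\qquad\Gamma X\in\sU,\quad QX\in\sV.
\]
Each of $\sU$ and $\sV$ is then the orthogonal of the other, and $\Gamma$ is a triangle functor right adjoint to the inclusion of $\sU$. The triangle is unique up to isomorphism. Hence a triangle functor preserving $\sU$ and $\sV$ commutes with $\Gamma$ and $Q$ on objects.

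Given a set $\Sigma$ of simple $A$-modules, choose an idempotent $e$ with $Ae\cong\bigoplus_{S\notin\Sigma}P(S)$. We call $e$ the \emph{idempotent of $\Sigma$}. Let $\sP(\Sigma)\subseteq\Dm{A}$ be given by the right bounded complexes over $\add(Ae)$. The functor $Ae\otL_{eAe}-:\Dm{eAe}\to\sP(\Sigma)$ is an equivalence preserving $v$. The pair $(\sP(\Sigma),\sN(\Sigma))$ is a decomposition of $\Dm{A}$, with $\Gamma X=Ae\otL_{eAe}eX$.

\begin{Lem}\label{lem:corner}
Let $F:\Dm{A}\to\Dm{B}$ be a derived equivalence with $F\sN(\Sigma)=\sN(\Pi)$, and let $e$ and $f$ be the idempotents of $\Sigma$ and $\Pi$. Then $F\sP(\Sigma)=\sP(\Pi)$, and $F$ restricts to an equivalence $\Kb{\add Ae}\to\Kb{\add Bf}$. In particular, $eAe$ and $fBf$ are derived equivalent, and $|\Sigma|=|\Pi|$.
\end{Lem}

\begin{proof}
Take left orthogonals, and then use $\sP(\Sigma)\cap\Kb{\proj{A}}=\Kb{\add Ae}$. The last sentence follows from \cite{R89} and from comparing ranks of Grothendieck groups.
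\end{proof}

\begin{Def}
Let $g\geq0$ be an integer. A set $\Sigma$ with idempotent $e$ is \emph{$g$-stable} if $\DD(eA)$ has a resolution of length at most $g$ by modules in $\add(Ae)$, and $\DD(Ae)$ has one by right modules in $\add(eA)$.
\end{Def}

For example, $\Sigma_A$ is $0$-stable, and the empty set is $g$-stable exactly when $\Gdim(A)\leq g$.

\begin{Lem}\label{lem:stable}
Let $\Sigma$ be $g$-stable with idempotent $e$. Then $\nu$ preserves $\sN(\Sigma)$. It restricts to an autoequivalence of $\sP(\Sigma)$, which corresponds to $\nu_{eAe}$ and maps $\Kb{\add Ae}$ into itself. Moreover, $v(\nu X)\leq v(X)+g$ for all $X\in\sP(\Sigma)$.
\end{Lem}

\begin{proof}
The complex $e\nu X=\DD(Ae)\otL_AX$ is acyclic whenever $eX$ is, so $\nu$ preserves $\sN(\Sigma)$. Put $C=eAe$. The module $\nu(Ae)=\DD(eA)$ lies in $\Kb{\add Ae}$, and $e\DD(eA)=\DD(C)$. Hence the counit $Ae\otL_C\DD(C)\to\DD(eA)$ is a quasi-isomorphism of complexes of bimodules. Therefore
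\[
\nu_A\circ(Ae\otL_C-)\cong(Ae\otL_C-)\circ\nu_C .
\]
Multiplying the two resolutions by $e$ shows that $\Gdim(C)\leq g$. So $\DD(C)$ is a tilting bimodule, and $\nu_C$ is a standard equivalence to which \eqref{eq:ell} applies with $\ell=g$.
\end{proof}

\subsection{Recognising idempotents}

\begin{Prop}\label{prop:key}
Let $j\geq0$, let $\Pi$ be a set of simple $B$-modules of grade at least $j$, and let $(\sU,\sV)$ be a decomposition of $\sN(\Pi)$. Suppose that $\mu=\nu_B[-j]$ preserves $\sU$ and $\sV$, and that

{\rm (a)} $v(\mu U)=v(U)$ for all $U\in\sU$;

{\rm (b)} $v(\mu^nV)\to\infty$ as $n\to\infty$, for all $V\in\sV$.

\noindent
Then $\sV=\sN(\Pi')$, where $\Pi'=\Pi\cap\sV$. The modules in $\Pi\setminus\Pi'$ have grade exactly $j$.
\end{Prop}

\begin{proof}
The functor $\mu$ preserves $\sN(\Pi)$, and $v(\mu X)\geq v(X)$ there by Lemma \ref{lem:devissage}.

\smallskip
{\em Claim 1. $v(\Gamma X)\geq v(X)$ for all $X\in\sN(\Pi)$.}

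Let $X\neq0$ and apply $\mu^n$ to the triangle $QX[-1]\to\Gamma X\to X\to QX$. By (a),
\[
v(\Gamma X)=v(\mu^n\Gamma X)\geq\min\{v(\mu^nQX)-1,\ v(\mu^nX)\}.
\]
By (b), the right hand side is at least $v(X)$ for large $n$.

\smallskip
{\em Claim 2. If $S\in\Pi\setminus\Pi'$, then $v(\Gamma S)=0$ and $\grade S=j$.}

Since $\Gamma S\neq0$, adjointness gives $\Hom(\Gamma S,S)\neq0$. Hence $v(\Gamma S)\leq0$, and equality holds by Claim 1. Using Claim 1 again,
\[
0\leq v(\mu S)\leq v(\Gamma\mu S)=v(\mu\Gamma S)=v(\Gamma S)=0,
\]
which says that $\grade S=j$.

\smallskip
The functor $\Gamma$ kills $\Pi'$. By Claim 1 and Lemma \ref{lem:devissage}(1) it kills $\sN(\Pi')$, so $\sN(\Pi')\subseteq\sV$. Conversely, let $V\in\sV$ and take the triangle $V'\to V\to V''\to V'[1]$ with $V'\in\sP(\Pi')$ and $V''\in\sN(\Pi')$. Then $V'\in\sV$. Suppose that $V'\neq0$, and shift so that $v(V')=0$. Let $S$ be a simple quotient of $H^0(V')$. It lies in $\Pi$, but not in $\Pi'$, because $\Hom(V',S)\neq0$. By Lemma \ref{lem:devissage}(2), $H^0(\Gamma V')\to H^0(\Gamma S)$ is surjective. Its source is zero and its target is not, by Claim 2. This contradiction shows that $V\cong V''\in\sN(\Pi')$.
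\end{proof}

\section{Derived restriction with an assumption on one algebra}

To apply Proposition \ref{prop:key}, condition (a) has to be verified over an algebra about which nothing is known. The following lemma does this. After proving the restriction theorem, we give two examples that limit further generalisation.

For an automorphism $\alpha$ of an algebra $H$, let ${}_\alpha Y$ denote $Y$ with the action $h\cdot y=\alpha(h)y$.

\begin{Lem}\label{lem:rigid}
Let $\sigma$ be an automorphism of $H$, let $Y\in\Dm{H}$ and let $Z\in\Dm{H^{\rm op}}$. If the function $n\mapsto v(Z\otL_H{}_{\sigma^n}Y)$ on $\mathbb Z$ is non-decreasing, then it is constant.
\end{Lem}

\begin{proof}
Give the group $\Omega=\langle\sigma\rangle\subseteq\End_k(H)$ the topology induced by the Zariski topology. It is a noetherian space, and multiplication by $\sigma$ is a homeomorphism.

Represent $Z$ by a right bounded complex of finitely generated free modules. The terms of $Z\otimes_H{}_\alpha Y$ are then finite dimensional vector spaces that do not depend on $\alpha$ and vanish in large degrees. The entries of the differentials are polynomial functions of $\alpha$. Non-vanishing of a cohomology group is an upper bound on the sum of the ranks of two differentials. Hence, for each integer $r$, the set
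\[
W_r=\{\alpha\in\Omega\mid v(Z\otimes_H{}_\alpha Y)\leq r\}
\]
is closed. By assumption $\sigma^{-1}W_r\subseteq W_r$. The descending chain of closed sets $\sigma^{-n}W_r$ becomes stationary, so $\sigma^{-1}W_r=W_r$. Thus each $W_r$ is empty or equal to $\Omega$.
\end{proof}

\begin{Theo}[One-sided Restriction Theorem]\label{thm:restriction}
Let $F:\Db{A}\to\Db{B}$ be a derived equivalence. Suppose that $\delta(A)>0$, as is the case when $\Ndomdim(A)\geq1$. Then $F\sN(\Sigma_A)=\sN(\Sigma_B)$, and $F$ restricts to an equivalence $\Kb{\stp{A}}\to\Kb{\stp{B}}$. In particular, $H_A$ and $H_B$ are derived equivalent and $|\Sigma_A|=|\Sigma_B|$.
\end{Theo}

\begin{proof}
Let $e$ be the idempotent of $\Sigma_A$, and put $H=eAe$. The categories $\sU=F\sP(\Sigma_A)$ and $\sV=F\sN(\Sigma_A)$ form a decomposition of $\Dm{B}$. Both are preserved by $\nu_B$, by Lemma \ref{lem:stable}. Since $\delta(A)>0$, \eqref{eq:ell} gives $v(\nu^nV)\to\infty$ for all $V\in\sV$.

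As $H$ is basic and self-injective, $\nu_H$ is the twist by an automorphism $\sigma$. Let $U=F(Ae\otL_HY)$ be an object of $\sU$, and put
\[
U_n=F(Ae\otL_H{}_{\sigma^n}Y)\cong\Delta e\otL_H{}_{\sigma^n}Y\qquad(n\in\mathbb Z).
\]
Then $U_{n+1}\cong\nu_BU_n$, so $v(U_{n+1})\geq v(U_n)$. Lemma \ref{lem:rigid} yields $v(\nu U)=v(U)$.

Now apply Proposition \ref{prop:key} with $j=0$ and $\Pi$ the set of all simple $B$-modules. It gives $\sV=\sN(\Pi')$, and hence $\sU=\sP(\Pi')$. Let $f$ be the idempotent of $\Pi'$. By Lemma \ref{lem:corner} it remains to prove:

\smallskip
{\em Claim. $\add(Bf)=\stp{B}$.}

The functor $\nu_A$ is an autoequivalence of $\Kb{\add Ae}$, so $\nu_B$ is one of $\Kb{\add Bf}$. Choose a radical complex $X\in\Kb{\add Bf}$ with $\nu X\cong Bf$. Then $v(X)=v(Bf)=0$, so $X$ has no terms in positive degrees. The complex $\nu X$ is a bounded radical complex of injectives. The differential leaving its lowest non-zero term is not injective, since otherwise it would split. So this term lies in degree $0$, and $X$ is a module in $\add(Bf)$. It is basic and has as many indecomposable summands as $Bf$. Hence $X\cong Bf$ and $Bf\in\stp{B}$.

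Conversely, let $E$ be a basic additive generator of $\stp{B}$. From $\nu E\cong E$ we get $\nu^nQE\cong QE$ for all $n\geq0$. Since $v(\nu^nQE)\to\infty$, this forces $QE=0$. Thus $E\in\sP(\Pi')$, that is, $E\in\add(Bf)$.
\end{proof}

The first example uses trivial extensions, following Rickard \cite{R91}. Let $\Phi$ be a standard autoequivalence over an algebra $\Lambda$, and let $Y_1$ and $Y_2$ be modules with $\Phi Y_1\cong Y_2$. Then the algebras
\begin{equation}\label{eq:trivial}
A_i=\Lambda\ltimes M_i,\qquad M_i=Y_i\otimes_k\DD(Y_i)\qquad(i=1,2)
\end{equation}
are derived equivalent. Indeed, $M_i\otL_\Lambda-\cong Y_i\otimes_k\DD\RHom_\Lambda(-,Y_i)$, so $\Phi$ intertwines these two functors. For $T=\Phi(\Lambda)$, the complex $A_2\otimes_\Lambda T$ generates $\Kb{\proj{A_2}}$. Its morphisms to its $n$-th shift form the space $\Hom(T,T[n])\oplus\Hom(T,M_2\otL_\Lambda T[n])$. This is zero for $n\neq0$ and is the algebra $A_1$ for $n=0$.

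Let $Z_n$ be the Brauer tree algebra of a line with edges $1,\dots,n$ and no exceptional vertex. Reversing the arrows of its quiver defines an anti-automorphism $*$ that fixes the vertex idempotents $\varepsilon_r$.

\begin{Ex}\label{ex:zigzag}
{\em Anti-automorphisms fixing simples on both sides do not replace the assumption.}
Let $\Lambda=Z_3$ and $Y_i=\Lambda\varepsilon_i$, so that $M_i\cong\Lambda\varepsilon_i\otimes_k\varepsilon_i\Lambda$. The cone of the multiplication $M_i\to\Lambda$ defines an autoequivalence $t_i$, see \cite{RZ}. Both $t_2Y_1$ and $t_1^{-1}Y_2[1]$ are the cone of a non-zero map $Y_2\to Y_1$. Hence $t_1t_2Y_1\cong Y_2[1]$, and $A_1$ and $A_2$ are derived equivalent. The rule $(x\otimes y)^*=y^*\otimes x^*$ extends $*$ to both algebras.

We have $A_i\varepsilon_r=\Lambda\varepsilon_r\oplus(\Lambda\varepsilon_i\otimes_k\varepsilon_i\Lambda\varepsilon_r)$. For $r=i$, the second summand is a submodule with non-simple socle. For $|r-i|=1$ it is a non-zero submodule, and the socle of $\Lambda\varepsilon_r$ is another one, disjoint from it. So $A_i\varepsilon_r$ is not injective in these cases. The only remaining case is $A_1\varepsilon_3=\Lambda\varepsilon_3\cong\DD(\varepsilon_3A_1)$. Therefore $H_{A_1}\cong k[x]/(x^2)$ and $H_{A_2}=0$.
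\end{Ex}

\begin{Ex}\label{ex:qf3}
{\em Positive classical dominant dimension on both sides does not replace it either.}
Let $A$ be the cyclic Nakayama algebra whose indecomposable projectives are connected by arrows
\[
X\longrightarrow L_1\longrightarrow L_2\longrightarrow L_3\longrightarrow X,
\]
where a path is non-zero exactly when it has length at most four, or has length five and starts at $L_1$ or $L_2$. Then $\nu X\cong X$, $\nu L_1\cong L_2$ and $\nu L_2\cong L_3$. Also $L_1\cong\rad L_2$, and $\nu L_3$ is not projective. So $\domdim(A)\geq1$ and $H_A\cong k[x]/(x^2)$.

The spaces $\Hom(X,L_i)$ and $\Hom(L_i,X)$ are one-dimensional. Let $T_i$ be the cone of $X\to L_i$, and put $T=L_2\oplus L_3\oplus T_1\oplus T_2$. For $i\leq j$, the map $X\to L_j$ factors through $L_i$, and the composites $L_j\to X\to L_i$ and $X\to L_i\to X$ are non-zero. This gives $\Hom(T,T[\pm1])=0$. As $T$ generates $\Kb{\proj{A}}$, it is a tilting complex. Let $B$ be its endomorphism algebra.

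Precomposition with $L_2\to L_3$ is injective on each $\Hom(L_3,L_j)$, and $\Hom(L_3,T_1\oplus T_2)=0$. Precomposition with $L_2\to T_2$ is injective on each $\Hom(T_2,L_j)$. For $i,j\leq2$, every morphism $T_i\to T_j$ has a unique representative that is a scalar on $X$. This identifies $\Hom(T_i,T_j)$ with $\Hom(L_i,L_j)$, compatibly with composition. So precomposition with the map $T_1\to T_2$ induced by the arrow $L_1\to L_2$ is injective on $\Hom(T_2,T_1\oplus T_2)$.

It follows that only the simples belonging to $L_2$ and $T_1$ occur in the socle of $B$. Their injective envelopes are projective, because $\nu L_2\cong L_3$ and $\nu T_1\cong T_2$. Thus $\domdim(B)\geq1$. On the other hand, $\nu T_2\cong T_3$ does not lie in $\add(T)$. Nor does the non-projective module $\nu L_3$, since $H^{-1}(T_i)\neq0$. Hence $H_B=0$.
\end{Ex}

\section{Invariance of homological dimensions}

The restriction theorem implies that $\delta$ is a derived invariant. We then show that $\delta$ equals the dominant dimension for almost self-injective algebras and for algebras with an anti-automorphism fixing simples. So one invariant accounts for both classes.

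\subsection{Arbitrary algebras}

\begin{Theo}\label{thm:delta}
Let $F:\Db{A}\to\Db{B}$ be any derived equivalence, with $\ell$ as in \eqref{eq:ell}. Then $d_n(A)\leq d_n(B)+\ell$ and $d_n(B)\leq d_n(A)+\ell$ for all $n\geq1$. In particular, $\delta(A)=\delta(B)$.
\end{Theo}

\begin{proof}
If $\delta(A)=\delta(B)=0$, then all the numbers $d_n$ vanish. Otherwise Theorem \ref{thm:restriction} applies to $F$ or to $F^{-1}$, so $F\sN(\Sigma_A)=\sN(\Sigma_B)$. Now combine \eqref{eq:dn} with \eqref{eq:ell}.
\end{proof}

For $n=1$ and two algebras of positive $\nu$-dominant dimension, the inequalities are \cite[Theorem 5.2]{FHK}.

\subsection{Almost self-injective algebras}
Following \cite{FHK}, $A$ is \emph{almost self-injective} if $\Ndomdim(A)\geq1$ and at most one indecomposable projective module fails to be injective. Equivalently, $d_1(A)\geq1$ and $|\Sigma_A|\leq1$.

\begin{Lem}\label{lem:one}
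Suppose that $\Sigma_A=\{S\}$. Then $\delta(A)=\Ndomdim(A)$. If $\Gdim(A)$ is finite, then it also equals $\delta(A)$.
\end{Lem}

\begin{proof}
Put $d=d_1(A)=v(\nu S)$. Lemma \ref{lem:devissage} shows that $v(\nu X)=v(X)+d$ for all $X\in\sN(\Sigma_A)$. So $d_n(A)=nd$ and $\delta(A)=d$.

Let $g=\Gdim(A)$ be finite. It is positive, since $A$ is not self-injective. The last term of the minimal projective resolution of $\DD(A)$ has no injective summand, so $\Ext^g_A(\DD(A),S)\neq0$. Thus $X=\nu^{-1}S=\RHom_A(\DD(A),S)$ has $v(X)=-g$. It lies in $\sN(\Sigma_A)$, since $\Hom(P,X[i])\cong\Hom(\nu P,S[i])=0$ for $P\in\stp{A}$ and all $i$. Hence $0=v(\nu X)=d-g$.
\end{proof}

\begin{Theo}[Closure Theorem]\label{thm:closure}
Let $A$ be almost self-injective and let $B$ be derived equivalent to $A$. Then $B$ is almost self-injective. The two algebras have the same global, Gorenstein and dominant dimension.
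\end{Theo}

\begin{proof}
By Theorem \ref{thm:restriction}, $|\Sigma_B|=|\Sigma_A|\leq1$. If this number is zero, then both algebras are self-injective. If it is one, then Lemma \ref{lem:one} and Theorem \ref{thm:delta} give
\[
\Ndomdim(B)=\delta(B)=\delta(A)=\Ndomdim(A)\geq1 .
\]
In either case $B$ is almost self-injective and $\domdim(B)=\domdim(A)$. Finiteness of global and of Gorenstein dimension is invariant. Their finite values are $0$ in the first case and $\delta(A)$ in the second.
\end{proof}

Derived equivalent almost self-injective algebras are stably equivalent of Morita type \cite[Theorem 5.4]{FHK}. By Theorem \ref{thm:closure}, this too needs the assumption on one algebra only.

\subsection{Algebras with anti-automorphisms fixing simples}
Let $\omega$ be an anti-automorphism of $B$, not necessarily an involution. A left module $M$ becomes a right module $M^\omega$ through $m\cdot b=\omega(b)m$. We say that $\omega$ \emph{fixes simples} if $\DD(S^\omega)\cong S$ for every simple module $S$. The duality $M\mapsto\DD(M^\omega)$ then exchanges $P(S)$ and $I(S)$.

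\begin{Lem}\label{lem:concave}
Let $B$ have an anti-automorphism fixing simples. Then
\[
2v(\nu X)\geq v(X)+v(\nu^2X)\qquad\text{for all }X\in\Dm{B}.
\]
Consequently, $v(\nu^nM)\leq n\grade M$ for every module $M$ and all $n\geq1$, and
\[
\delta(B)=\Ndomdim(B)=\domdim(B).
\]
\end{Lem}

\begin{proof}
Put $\langle X,Y\rangle=v(X^\omega\otL_BY)$, so that $\langle X,Y\rangle\geq v(X)+v(Y)$.

Let $X\neq0$, and let $S$ be a simple quotient of $N=H^{-v(X)}(X)$. The cohomology of $X^\omega\otL_BX$ in degree $-2v(X)$ is $N^\omega\otimes_BN$. It maps onto $S^\omega\otimes_BS$, whose dual is $\Hom_B(S,\DD(S^\omega))\neq0$. Therefore $\langle X,X\rangle=2v(X)$.

The rule $\varphi\otimes m\mapsto m\otimes(\varphi\circ\omega)$ defines a natural isomorphism $(\DD(B)\otimes_BM)^\omega\cong M^\omega\otimes_B\DD(B)$ of right modules. Hence $\langle\nu X,Y\rangle=\langle X,\nu Y\rangle$. Altogether,
\[
2v(\nu X)=\langle\nu X,\nu X\rangle=\langle X,\nu^2X\rangle\geq v(X)+v(\nu^2X).
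\]
If $\grade M$ is finite, the sequence $v(\nu^nM)$, $n\geq0$, thus has finite terms, is concave, and begins with $0$ and $\grade M$. This gives the bound on $v(\nu^nM)$. Taking $M=L_B$ yields $\delta(B)=d_1(B)$.

Finally, if $P(S)$ is injective, then by duality $\nu P(S)=I(S)$ is projective and injective. So all projective-injective modules lie in $\stp{B}$.
\end{proof}

\begin{Lem}\label{lem:pd}
Let $F:\Dm{A}\to\Dm{B}$ be a derived equivalence, where $B$ has an anti-automorphism fixing simples. Let $\Sigma$ be $g$-stable with $F\sN(\Sigma)=\sN(\Pi)$, and let $f$ be the idempotent of $\Pi$. Then $\pd\DD(fB)\leq g$.
\end{Lem}

\begin{proof}
We may assume that $f\neq0$. By Lemmas \ref{lem:corner} and \ref{lem:stable}, $\nu_B$ is an autoequivalence of $\sP(\Pi)$, and $\DD(fB)=\nu(Bf)$ has a finite minimal resolution by modules in $\add(Bf)$. Let $p$ be its length. For $n\geq0$ put $X_n=\nu^{-n}(Bf)\in\sP(\Pi)$. Then
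\[
\Hom(Bf,X_1[p])\cong\Ext^p_B(\nu(Bf),Bf)\neq0,
\]
so $v(X_1)\leq-p$. The sequence $v(X_n)$ starts at $0$ and is concave by Lemma \ref{lem:concave}. Hence $v(X_n)\leq-np$. On the other hand, Lemma \ref{lem:stable} and \eqref{eq:ell} give $v(X_0)-v(X_n)\leq ng+\ell$. So $np\leq ng+\ell$ for all $n$, and $p\leq g$.
\end{proof}

\begin{Theo}\label{thm:extremal}
Let $B$ have an anti-automorphism fixing simples, and let $A$ be any algebra derived equivalent to $B$.

{\rm (a)} $\gldim(B)\leq\gldim(A)$ and $\Gdim(B)\leq\Gdim(A)$.

{\rm (b)} $\domdim(B)=\delta(A)\geq\Ndomdim(A)$.

{\rm (c)} If the Cartan matrix of $B$ is non-singular, then $\domdim(B)\geq\domdim(A)$.
\end{Theo}

For split algebras, the inequality for global dimension is \cite[Corollary 5.14]{FHK}. The assumption in (c) holds when $B$ has finite global dimension, and also when $B$ is cellular \cite{GL}.

\begin{proof}
(a) Let $g=\Gdim(A)$ be finite. Lemma \ref{lem:pd} with $\Sigma=\Pi=\emptyset$ shows that the left module $\DD(B)$ has projective dimension at most $g$. Twisting by $\omega$ gives the same bound on the right. If $\gldim(A)$ is finite, then so is $\gldim(B)$, and both are Gorenstein dimensions.

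(b) This follows from Lemma \ref{lem:concave} and Theorem \ref{thm:delta}.

(c) The bilinear form $\chi(P,P')=\dim_k\Hom(P,P')$ on the Grothendieck group of projective modules is preserved by derived equivalences. Over $B$ it is non-degenerate by assumption. It is also symmetric, since
\[
\Hom_B(P(S),P(S'))\cong\Hom_B(I(S'),I(S))\cong\Hom_B(P(S'),P(S)).
\]
Let $P$ be a projective-injective $A$-module, and write $P\cong\nu P'$ with $P'$ projective. Then $\chi(-,P)=\chi(P',-)=\chi(-,P')$, so $P\cong P'$ and $P\in\stp{A}$. Hence $\domdim(A)=\Ndomdim(A)$, and (b) applies.
\end{proof}

Using (a) and (b) in both directions gives:

\begin{Koro}[Invariance Theorem]\label{cor:invariance}
Derived equivalent algebras with anti-automorphisms fixing simples have the same global, Gorenstein and dominant dimension. This holds in particular for cellular algebras.
\end{Koro}

\begin{Ex}\label{ex:cartan}
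{\em The assumption in Theorem \ref{thm:extremal}(c) cannot be omitted.}
Let $B$ be the quotient of $Z_4$ by the socles of the projectives at the edges $1$ and $4$. It inherits the anti-automorphism $*$. Write $P_r$ and $I_r$ for its indecomposable projective and injective modules. Then $P_2=I_2$ and $P_3=I_3$, and there are exact sequences
\[
0\to P_1\to P_2\to P_3\to I_4\to0,\qquad 0\to P_4\to P_3\to P_2\to I_1\to0 .
\]
So $\domdim(B)=2$. Since $\Hom_B(I_1,P_3\oplus I_4)=0$, the sequences show that $T=P_1\oplus P_2\oplus P_3\oplus I_1$ is a tilting module. Let $A$ be its endomorphism algebra, and put $G=\RHom_B(T,-)$.

The indecomposable injective $A$-modules are $G(\nu I_1)$ and the three projective modules $GI_1$, $GP_2$, $GP_3$. Let $S$ be the socle of $G(\nu I_1)$. The complex $\nu I_1$ is $I_4\to P_3\to P_2$, in degrees $-2,-1,0$. Hence
\[
\Ext^i_A(S,A)\cong\Ext^i_A(S,GP_1)\cong\Hom(S,GI_4[i-2])\cong\Hom(S,G(\nu I_1)[i-4]).
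\]
Thus $\grade S=4$ and $\domdim(A)=4$.

Since $\delta(A)=2$, this forces $\Ndomdim(A)=0$. So $A$ is also an algebra to which Theorem \ref{thm:restriction} applies, while the restriction theorem of \cite{FHK} does not.
\end{Ex}

\section{Auslander's condition and higher restriction}

In this section Proposition \ref{prop:key} is applied repeatedly, once for each grade. On each layer of the resulting filtration, $\nu$ changes $v$ by a constant, as a perverse equivalence in the sense of Chuang and Rouquier does. Concavity takes over the role of Lemma \ref{lem:rigid}.

For $j\geq0$ let $\Sigma_j(A)$ be the set of simple $A$-modules of grade at least $j$, and let $e_j$ be its idempotent. Then $e_0=0$ and
\[
\add\DD(e_jA)=\add(I^0_A\oplus\dots\oplus I_A^{j-1}).
\]
So $e_jAe_j$ is the basic algebra of $\End_A(I^0_A\oplus\dots\oplus I_A^{j-1})$, with maps composed from left to right. If $\Ndomdim(A)\geq1$, then $e_1Ae_1=H_A$. The corresponding idempotents of $B$ are denoted by $f_j$.

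\begin{Lem}\label{lem:ngor}
Let $A$ be $n$-Gorenstein, with an anti-automorphism $\omega$ fixing simples. Then $\Sigma_{j+1}(A)$ is $j$-stable for $0\leq j<n$.
\end{Lem}

\begin{proof}
Put $e=e_{j+1}$. By assumption, $\pd\DD(eA)\leq j$. If $P(S)$ occurs in the $i$-th term of the minimal projective resolution of $\DD(eA)$, then $i\leq j$ and $\Ext^i_A(\DD(A),S)\neq0$. By duality $\Ext^i_A(S,A)\neq0$, so $P(S)\in\add(Ae)$. The equivalence $(-)^\omega$ sends each simple $S$ to $\DD(S)$. It therefore sends $Ae$ to $eA$ and $\DD(eA)$ to $\DD(Ae)$, and so it provides the resolution on the right.
\end{proof}

\begin{Theo}[Higher Restriction Theorem]\label{thm:higher}
Let $F:\Db{A}\to\Db{B}$ be a derived equivalence between algebras with anti-automorphisms fixing simples. Suppose that $A$ is $n$-Gorenstein. Then:

{\rm (a)} $B$ is $n$-Gorenstein.

{\rm (b)} For $1\leq j\leq n$, $F$ restricts to an equivalence $\Kb{\add Ae_j}\to\Kb{\add Bf_j}$. In particular, $e_jAe_j$ and $f_jBf_j$ are derived equivalent.

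{\rm (c)} For $0\leq j<n$, $A$ and $B$ have the same number of simple modules of grade $j$.
\end{Theo}

\begin{proof}
Write $\sN_j=\sN(\Sigma_j(A))$ and $\sP_j=\sP(\Sigma_j(A))$. Let $\Gamma_j$ be the functor belonging to the decomposition $(\sP_j,\sN_j)$. By Lemmas \ref{lem:ngor} and \ref{lem:stable}, for $j\leq n$ the functor $\nu_A$ preserves $\sN_j$ and is an autoequivalence of $\sP_j$. We prove by induction that
\begin{equation}\label{eq:induction}
F\sN_j=\sN(\Sigma_j(B))\qquad(0\leq j\leq n).
\end{equation}
For $j=0$ both sides are $\Dm{B}$. Assume \eqref{eq:induction} for some $j<n$. Put $\sM=\sN_j\cap\sP_{j+1}$, and write $\mu=\nu[-j]$ over either algebra. As $\sN_{j+1}\subseteq\sN_j$, the pair $(\sM,\sN_{j+1})$ is a decomposition of $\sN_j$. Both parts are preserved by $\mu$.

\smallskip
{\em Claim 1. $\mu$ is an autoequivalence of $\sM$, and $v(\mu X)=v(X)$ for $X\in\sM$.}

Given $X\in\sM$, choose $X'\in\sP_{j+1}$ with $\mu X'\cong X$. Then $\mu\Gamma_jX'\cong\Gamma_jX=0$. As $\mu$ is an autoequivalence of $\sP_j$, we get $\Gamma_jX'=0$, that is, $X'\in\sM$. The inequality $v(\mu X)\geq v(X)$ holds on $\sN_j$ by Lemma \ref{lem:devissage}. The reverse inequality holds on $\sP_{j+1}$, because $\Sigma_{j+1}(A)$ is $j$-stable.

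\smallskip
{\em Claim 2. $v(\mu FX)=v(FX)$ for $X\in\sM$.}

Let $X\neq0$. By Claim 1 and \eqref{eq:ell}, the function $m\mapsto v(F\mu^mX)$ is defined and bounded on all of $\mathbb Z$. It is concave by Lemma \ref{lem:concave}. Hence it is constant.

\smallskip
For $X\in\sN_{j+1}$, Lemma \ref{lem:devissage} gives $v(\mu^mX)\geq v(X)+m$. By \eqref{eq:ell},
\begin{equation}\label{eq:growth}
v(\mu^mV)\geq v(V)+m-\ell\qquad\text{for }V\in F\sN_{j+1}\text{ and }m\geq0.
\end{equation}
So Proposition \ref{prop:key} applies to $\Pi=\Sigma_j(B)$ and the decomposition $(F\sM,F\sN_{j+1})$. It gives $F\sN_{j+1}=\sN(\Pi')$, where the modules in $\Pi\setminus\Pi'$ have grade $j$. For $S\in\Pi'$, Lemma \ref{lem:concave} and \eqref{eq:growth} show that
\[
m\grade S\geq v(\nu^mS)\geq m(j+1)-\ell\qquad\text{for all }m\geq1 .
\]
Thus $\grade S\geq j+1$. Therefore $\Pi'=\Sigma_{j+1}(B)$, which completes the induction.

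Now (b) and (c) follow from \eqref{eq:induction} and Lemma \ref{lem:corner}. For $j<n$, Lemmas \ref{lem:ngor} and \ref{lem:pd} give $\pd\DD(f_{j+1}B)\leq j$. Since $I^j_B\in\add\DD(f_{j+1}B)$, this proves (a).
\end{proof}

An algebra that is $n$-Gorenstein for all $n$ is called \emph{Auslander--Gorenstein} if its Gorenstein dimension is finite, and \emph{Auslander regular} if its global dimension is finite.

\begin{Koro}\label{cor:auslander}
Among algebras with anti-automorphisms fixing simples, and in particular among cellular algebras, being Auslander--Gorenstein and being Auslander regular are derived invariants. For such algebras, the derived equivalence classes of all the algebras $e_jAe_j$ and the numbers of simple modules of each grade are derived invariants as well.
\end{Koro}

Blocks of the BGG category $\mathcal O$, and of its parabolic versions, have a duality fixing simples. They are Auslander regular by Ko, Mazorchuk and Mr\dj en \cite[Theorem A]{KMM}. Hence every algebra that has an anti-automorphism fixing simples and is derived equivalent to such a block is Auslander regular, and the equivalence restricts to the whole chain of centraliser subalgebras.

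\begin{Ex}\label{ex:auslander}
{\em Auslander's condition cannot be omitted from Theorem \ref{thm:higher}(b) or (c).}
Let $\Lambda$ be the Auslander algebra of $k[x]/(x^4)$, with the vertex $r\in\{1,2,3,4\}$ corresponding to $k[x]/(x^r)$. It has an anti-automorphism fixing the vertex idempotents $\varepsilon_r$, and its socle is a sum of copies of $S_4$. For $r\leq3$, the almost split sequences give resolutions
\[
0\to P_r\to P_{r-1}\oplus P_{r+1}\to P_r\to S_r\to0\qquad(P_0=0),
\]
and $\nu S_r\cong S_r[2]$. So $S_1$ and $S_2$ are $2$-spherical, and $\bigoplus_m\Ext^m_\Lambda(S_1,S_2)$ is one-dimensional. In this situation a composite of the two spherical twists sends $S_1$ to a shift of $S_2$ \cite[proof of Proposition 2.13]{ST}. Thus \eqref{eq:trivial} with $Y_i=S_i$ gives derived equivalent algebras $A_1$ and $A_2$. The anti-automorphism extends to $A_i$ by the identity on the one-dimensional bimodule $M_i$.

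The simple $A_i$-modules of grade zero are $S_i$ and $S_4$. So $e_1A_ie_1$ has Cartan matrix
\[
\begin{pmatrix}i+1&i\\ i&4\end{pmatrix},
\]
with determinant $7$ for $i=1$ and $8$ for $i=2$. These two centraliser subalgebras are not derived equivalent.

The resolution of $S_3$ does not involve the vertex $1$, so $S_3$ still has grade two over $A_1$. Over $A_2$ and for $r=1,3$, there is a non-zero map $\rad P_r\to S_2\cong M_2\subseteq A_2$. It does not extend to $P_r$, because $A_2\varepsilon_rA_2\subseteq\Lambda$. So $S_1$ and $S_3$ have grade one, and $A_2$ has no simple module of grade two.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{AR} S. Al-Nofayee and J. Rickard, Rigidity of tilting complexes and derived equivalence for self-injective algebras, arXiv:1311.0504.

\bibitem{CX} H.X. Chen and C.C. Xi, Dominant dimensions, derived equivalences and tilting modules, \textit{Israel J. Math.} \textbf{215} (2016), 349--395; arXiv:1503.02385.

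\bibitem{EL} A. Elagin and V.A. Lunts, Three notions of dimension for triangulated categories, \textit{J. Algebra} \textbf{569} (2021), 334--376; arXiv:1901.09461.

\bibitem{FHK} M. Fang, W. Hu and S. Koenig, Derived equivalences, restriction to self-injective subalgebras and invariance of homological dimensions, arXiv:1607.03513. Published as: On derived equivalences and homological dimensions, \textit{J. Reine Angew. Math.} \textbf{770} (2021), 59--85. Numbers refer to the arXiv version.

\bibitem{GL} J.J. Graham and G.I. Lehrer, Cellular algebras, \textit{Invent. Math.} \textbf{123} (1996), 1--34.

\bibitem{HX} W. Hu and C.C. Xi, Milnor squares of algebras, I: derived equivalences, arXiv:1704.04914.

\bibitem{KMM} H. Ko, V. Mazorchuk and R. Mr\dj en, Some homological properties of category $\mathcal O$, VI, arXiv:2101.05550.

\bibitem{R89} J. Rickard, Morita theory for derived categories, \textit{J. London Math. Soc.} \textbf{39} (1989), 436--456.

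\bibitem{R91} J. Rickard, Derived equivalences as derived functors, \textit{J. London Math. Soc.} \textbf{43} (1991), 37--48.

\bibitem{RZ} R. Rouquier and A. Zimmermann, Picard groups for derived module categories, \textit{Proc. London Math. Soc.} \textbf{87} (2003), 197--225.

\bibitem{ST} P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves, \textit{Duke Math. J.} \textbf{108} (2001), 37--108.

\bibitem{XZ} C.C. Xi and J. Zhang, Self-injective algebras under derived equivalences, arXiv:2310.04012.

\end{thebibliography}
\end{document}
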